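\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vare}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\ProofEnd}{\hfill$\square$\medbreak}

\begin{document}

\title{\bf Barycenters and the Diameter Growth of Manifolds with
Nonnegative Ricci Curvature and Linear Volume Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Calabi and Yau showed that nonnegative Ricci curvature forces the volume of
balls in a complete noncompact manifold to grow at least linearly [Yau].
Sormani studied the borderline case through the Busemann function of a ray
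$\gamma$,
$$
b(x)=\lim_{t\to\infty}\big(t-d(x,\gamma(t))\big).
$$
She proved in [So1] that linear volume growth makes the level sets of $b$
compact, with diameters growing at most linearly. In [So2] she proved that
such a manifold is almost a product far out, and deduced that the diameters
grow sublinearly. We give a short proof of this last result,
[So2, Theorem 1], under a formally weaker hypothesis.

\begin{theorem}\label{Main}
Let $M^n$ be complete and noncompact with $\Ric\ge0$, and suppose that
$\liminf_{r\to\infty}\Vol(B_p(r))/r<\infty$. Then the Busemann function of
any ray satisfies
$$
\lim_{R\to\infty}\frac{\diam(b^{-1}(R))}{R}=0 .
$$
\end{theorem}

The proof in [So2] combines the almost rigidity theorem of Cheeger and
Colding [ChCo, Theorem 4.85], the results of [So1], an induction on localized
diameters, and the splitting theorem. The other proof known to us is Huang's
[Hu], which covers $\mathrm{RCD}(0,N)$ spaces and also passes through an
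almost rigidity theorem.

Our proof, which is all of Section 1, uses none of these results and involves
no harmonic functions or limit spaces. We send each point $y$ of a compact set
to a weighted barycenter of $y$ and two distant points of $\gamma$. This
almost translates $b$, loses almost no volume, and lands at sublinear distance
from $\gamma$. Hence nearly all the volume of a distant slab lies near
$\gamma$, leaving no room for a large ball anywhere else.

The volume inequality for barycenters [Lemma~\ref{Bary}] is known. Its proof
is the Jacobian estimate of Kim and Pass [KiPa, Section 2], and it is a case of
the Alexandrov-Bakelman-Pucci estimate of Cabr\'e [Ca] and of Wang and Zhang
[WaZh]. Excluding a ball because it would hold too much volume is an idea
from [So1] and [So2, Lemma 40]. The step we believe to be new is the transport
along the ray in Proposition~\ref{Move}.

In the rest of the paper we reverse the order of [So2] and use
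Theorem~\ref{Main} to prove almost rigidity. Section 2 shows that distant
slabs are almost products [Theorem~\ref{Product}]. It follows the outline of
Cheeger and Colding's proof of the almost splitting theorem, a theorem which
Zhu applied to noncollapsed ends in [Zhu], but the argument is given in full.
Section 3 derives the Gromov-Hausdorff estimates of [So2, Theorems 33 and 34],
with their localized distances and warping functions [Theorem~\ref{Warp}].
Two supplementary assertions of those theorems about thin slabs are not
claimed; see Remark~\ref{ThinRemark}.

For standard comparison geometry we refer to [BiCr] and [Pe].

\section{Barycenters and Sublinear Diameter Growth}

\subsection{Background on Comparison Geometry}

Throughout the paper $M^n$ is complete, connected and noncompact with
$\Ric\ge0$. We write $p=\gamma(0)$ and $d_x=d(x,\cdot)$. The limit defining
$b$ is uniform on compact sets, $b$ is $1$-Lipschitz, and $b(\gamma(t))=t$.
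From every point $x$ there issues a {\em Busemann ray}
$\gamma_x:[b(x),\infty)\to M$, of unit speed, with $\gamma_x(b(x))=x$ and
$b(\gamma_x(t))=t$.

We use the Bishop-Gromov inequality, that $\Vol(B_x(r))/r^n$ is nonincreasing,
and its infinitesimal forms. If $z$ is not a cut point of $y$, then
\begin{equation}\label{Bishop}
\big|\det (d\exp_z)_{v}\big|\le1 \ \textrm{ for } v=\exp_z^{-1}(y),
\qquad\qquad \Delta(d_y^2/2)(z)\le n .
\end{equation}
We also need one fact about the cut locus. For fixed $x,z\in M$, the second
differences
\begin{equation}\label{Second}
\frac{d_x^2(\exp_z v)+d_x^2(\exp_z(-v))-2d_x^2(z)}{|v|^2},\qquad 0<|v|<1,
\end{equation}
are bounded above, since $d_x^2$ is locally semiconcave. If $z$ is a cut point
of $x$, they are not bounded below [CMS, Proposition 2.5].

\subsection{Moving Volume along a Ray}

Fix $x,q\in M$ and $\lambda>0$. By a {\em barycenter for $y$} we mean a point
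minimizing
$$
\Phi_y=\tfrac12\big(d_y^2+\lambda d_x^2+\lambda d_q^2\big).
$$

\begin{lemma}\label{Bary}
A barycenter for $y$ is not a cut point of $y$, $x$ or $q$. If $A$ is compact,
then the set $Z$ of all barycenters for points of $A$ is compact, and
$$
\Vol(A)\le(1+2\lambda)^n\Vol(Z).
$$
\end{lemma}

\Proof At a minimum of $\Phi_y$ its second differences are nonnegative. Those
of each summand are bounded above, hence also below, and the first assertion
follows from the fact recalled at (\ref{Second}). The set $Z$ is closed by
continuity, and it is bounded because $\Phi_y(z)\le\Phi_y(x)$ at a barycenter
$z$.

The function $f=\lambda(d_x^2+d_q^2)/2$ is therefore smooth near $Z$, and so
is the map $E(z)=\exp_z(\nabla f(z))$. Let $z$ be a barycenter for $y\in A$.
Near $z$ we have
$$
\nabla f=-\nabla(d_y^2/2)+\nabla\Phi_y .
$$
The exponential map sends the first field on the right to the constant $y$,
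and the second field vanishes at $z$. Thus $E(z)=y$ and
$$
dE_z=(d\exp_z)_{v}\circ\Hess\Phi_y,\qquad v=\exp_z^{-1}(y).
$$
At $z$ the Hessian of $\Phi_y$ is nonnegative, with trace at most
$n(1+2\lambda)$ by (\ref{Bishop}). The arithmetic-geometric mean inequality
and (\ref{Bishop}) give $|\det dE_z|\le(1+2\lambda)^n$. Since $A\subset E(Z)$,
the area formula completes the proof.
\ProofEnd

We now place $x$ and $q$ on the ray. The point $q$ will keep the barycenter at
the right level, and $x$ will keep it near $\gamma$.

\begin{proposition}\label{Move}
Let $A$ be compact with $b(A)\subset[a,a+\ell]$. There are compact sets $A_T$,
and numbers $\vare_T\to0$ as $T\to\infty$, such that
\begin{enumerate}
\item[(i)] $\Vol(A_T)\ge(1+2/T)^{-n}\Vol(A)$,
\item[(ii)] $b(A_T)\subset[a+T-\vare_T,\ a+\ell+T+\vare_T]$,
\item[(iii)] $A_T\subset B_{\gamma(T)}(\vare_TT)$.
\end{enumerate}
\end{proposition}

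\Proof Take $x=\gamma(T)$, $q=\gamma(T+T^2)$ and $\lambda=1/T$, and let $A_T$
be the set $Z$ of Lemma~\ref{Bary}. Then (i) holds.

For $y\in A$ and $z\in M$ write
$$
d(z,y)=T+u,\qquad d(z,q)=T^2+w,\qquad d(z,x)=s,\qquad e=u+w+b(y).
$$
Then $e=d(y,z)+d(z,q)-(b(q)-b(y))\ge0$. Expanding the squares gives
\begin{equation}\label{Expand}
\frac2T\,\Phi_y(z)-\big(T+T^2-2b(y)\big)
=2e+\frac{u^2}{T}+\frac{w^2+s^2}{T^2}.
\end{equation}
At $z=x$ we have $w=s=0$, and $u=d(y,\gamma(T))-T\to-b(y)$ by the definition
of $b$. So at $z=x$ the right side of (\ref{Expand}) tends to $0$, uniformly
for $y\in A$. It is no larger at a barycenter $z$, where therefore
$$
e=o(1),\qquad w=o(T),\qquad s=o(T),
$$
uniformly. This proves (iii).

The equation $\nabla\Phi_y(z)=0$ says that three vectors of lengths $T+u$,
$T+w/T$ and $s/T$ add up to zero. Hence $|u|\le(|w|+s)/T=o(1)$. Finally,
$$
b(y)+T+u-e\;=\;b(q)-d(z,q)\;\le\; b(z)\;\le\; b(y)+d(y,z)\;=\;b(y)+T+u,
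$$
which proves (ii).
\ProofEnd

\subsection{The Proof of the Diameter Growth Theorem}

Assume the hypothesis of Theorem~\ref{Main}. Let $\Theta$ be the supremum of
$\Vol(A)/\ell$ over all $\ell>0$ and all compact sets $A$ for which $b(A)$
lies in an interval of length $\ell$. By inner regularity of volume,
\begin{equation}\label{Slab}
\Vol(b^{-1}(I))\le\Theta\,|I|
\end{equation}
for every interval $I$ of positive length.

\begin{lemma}\label{Theta}
$0<\Theta\le\liminf_{r\to\infty}\Vol(B_p(r))/r<\infty$.
\end{lemma}

\Proof Positivity is clear. Take $A$ and $\ell$ as above, and let
$\ell'>\ell$. By (ii), the sets $A_{k\ell'}$ are pairwise disjoint for large
integers $k$. By (iii), the ball $B_p(r)$ contains $(1-o(1))r/\ell'$ of them.
So (i) gives $\liminf\Vol(B_p(r))/r\ge\Vol(A)/\ell'$. Now let $\ell'\to\ell$.
\ProofEnd

\begin{lemma}\label{NoRoom}
Fix $\delta\in(0,1)$. If $s$ is sufficiently large, then no point $z$ of
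$b^{-1}(s)$ satisfies $\delta s\le d(z,\gamma(s))\le3s$.
\end{lemma}

\Proof Let $c=(\delta/20)^n\,\Theta/2$. Choose a compact set $A$ with
$b(A)\subset[a,a+\ell]$ and
\begin{equation}\label{Choice}
\Vol(A)>(\Theta-c)\,\ell .
\end{equation}
Suppose that such a point $z$ exists, with $s$ large, and let
$B=B_z(\delta s/4)$. Since $B_z(5s)\supset B_p(s)$, the Bishop-Gromov
inequality and Lemma~\ref{Theta} give
$$
\Vol(B)\ge(\delta/20)^n\Vol(B_p(s))\ge cs .
$$
The set $b(B)$ is covered by at most $s/\ell$ intervals $[t,t+\ell]$ with
$|t-s|\le\delta s/4$. For one of them, the set
$B'=B\cap b^{-1}([t,t+\ell])$ has volume at least $c\ell$.

Put $T=t-a$. By (iii), $A_T$ lies within $\delta s/4+|a|+\vare_TT<\delta s/2$
of $\gamma(s)$, so it is disjoint from $B'$. By (ii), both sets lie in
$b^{-1}([t-\vare_T,t+\ell+\vare_T])$. Hence (i) and (\ref{Slab}) give
$$
c\ell+(1+2/T)^{-n}\Vol(A)\le\Theta\,(\ell+2\vare_T).
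$$
For large $s$ this contradicts (\ref{Choice}).
\ProofEnd

\noindent{\bf Proof of Theorem~\ref{Main}:}
Fix $\delta\in(0,1)$, let $R$ be large, and let $x\in b^{-1}(R)$. The function
$$
s\longmapsto d(\gamma_x(s),\gamma(s))/s,\qquad s\ge R,
$$
is continuous, and it avoids $[\delta,3]$ by Lemma~\ref{NoRoom}. By the
triangle inequality its upper limit at infinity is at most $2$. It is
therefore less than $\delta$ everywhere. Taking $s=R$ gives
$d(x,\gamma(R))<\delta R$, so $\diam(b^{-1}(R))\le2\delta R$.
\ProofEnd

\begin{remark}\label{Compact}{\em
It follows that every slab $b^{-1}([s,t])$ is compact, since Busemann rays
carry it a bounded distance into a distant level. The localized version
[So2, Theorem 45] also follows. Two points of $b^{-1}(R)$ are joined by a
geodesic of length $o(R)$, which cannot leave
$b^{-1}((R-\delta R,R+\delta R))$ when $R$ is large.}
\end{remark}

\section{Linear Volume Growth and Almost Products}

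From now on $n\ge2$ and $D_r=\diam(b^{-1}(r))$. In this section $M$ satisfies
the hypothesis of Theorem~\ref{Main}.

\begin{theorem}\label{Product}
Let $\Lambda,\vare>0$. For all large $r$ there are a compact length space $X$
and a map $\pi$ from $S=b^{-1}([r,r+\Lambda D_r])$ to $X$ such that
$$
\Big|\,d(x,y)-\sqrt{d_X(\pi x,\pi y)^2+(b(x)-b(y))^2}\,\Big|<\vare D_r
\qquad\textrm{for all }x,y\in S,
$$
and the image of every level of $b$ in $S$ is $\vare D_r$-dense in $X$.
\end{theorem}

We first observe that $\Delta b$ has little mass far out. We then show that
the quantity
$$
P(x,y)=P_x(y)=d(x,y)^2-(b(x)-b(y))^2\ \ge 0
$$
is almost constant in the direction $\nabla b$. The theorem follows by
projecting along Busemann rays.

\subsection{Background on Level Sets}

We have $|\nabla b|=1$ almost everywhere, and $b$ is subharmonic [ChGl]. So
$\mu=\Delta b$ is a nonnegative measure, and
\begin{equation}\label{Parts}
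\int\langle\nabla\psi,\nabla b\rangle=-\int\psi\,d\mu
\end{equation}
for Lipschitz $\psi$ of compact support. Let $V(t)=\Vol_{n-1}(b^{-1}(t))$.
Since slabs are compact, we may take $\psi=\theta(b)$ with $\theta$ compactly
supported, and the coarea formula gives
$\int\theta(b)\,d\mu=-\int\theta'V\,dt$. Thus $V$ agrees almost everywhere
with a nondecreasing function, which we also call $V$. By (\ref{Slab}) its
limit $V_\infty>0$ is finite, and the same identity gives
\begin{equation}\label{Tail}
\mu\big(b^{-1}([r,\infty))\big)\le V_\infty-V(r-1)\longrightarrow0 .
\end{equation}

Following Busemann rays, we see that $b^{-1}([r-t,r])$ lies within $D_r+t$ of
$\gamma(r)$. Hence
\begin{equation}\label{Lower}
\int_{r-t}^r\Vol_{n-1}(b^{-1}(s))\,ds\le\Vol\big(B_{\gamma(r)}(D_r+t)\big)
\le\omega_n(D_r+t)^n .
\end{equation}
Taking $t$ small and fixed shows that $D_r\ge c_0>0$ for all large $r$.

\subsection{The Pythagorean Theorem on Rescaled Slabs}

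Take any sequence $r_i\to\infty$, and let $\lambda_i$ be the diameter of the
corresponding slab $S_i$. By Theorem~\ref{Main},
$$
D_{r_i}\le\lambda_i\le D_{r_i+\Lambda D_{r_i}}+2\Lambda D_{r_i}=o(r_i).
$$
By (\ref{Lower}), $\Vol(B_{\gamma(r_i)}(2\lambda_i))\ge\lambda_iV_\infty/2$
for large $i$. Together with (\ref{Tail}) and the Bishop-Gromov inequality,
this shows that for each $K$,
$$
\lambda_i\,\mu\big(B_{\gamma(r_i)}(K\lambda_i)\big)\big/
\Vol\big(B_{\gamma(r_i)}(\lambda_i)\big)\longrightarrow0 .
$$

We now divide distances by $\lambda_i$, replace $b$ by $(b-r_i)/\lambda_i$,
and drop the index $i$. Write $B(K)$ for the ball of radius $K$ about
$\gamma(r_i)$, and divide both the volume and $\mu=\Delta b$ by $\Vol(B(1))$.
Then (\ref{Parts}) still holds, and
\begin{equation}\label{Small}
\mu(B(K))\to0\qquad\textrm{for each }K .
\end{equation}
A sequence of points is {\em bounded} if it stays in some $B(K)$. Balls of
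fixed radius with bounded centers have volume between two positive constants.
All limits below are as $i\to\infty$.

\begin{lemma}\label{Harm}
For each $K$ there are smooth functions $h$ on $B(K)$ such that
$$
\int_{B(K)}|\nabla h-\nabla b|^2+|\Hess h|^2\longrightarrow0 .
$$
\end{lemma}

\Proof Let $h$ be harmonic on $B(4K)$ with $h-b\in W^{1,2}_0(B(4K))$. The
maximum principle gives $|h-b|\le8K$. Approximating $h-b$ by compactly
supported Lipschitz functions with the same bound, we get from (\ref{Parts})
and (\ref{Small}) that
$$
\int|\nabla(h-b)|^2=-\int\langle\nabla(h-b),\nabla b\rangle
\le8K\mu(B(4K))\to0 .
$$
In particular $w=|\nabla h|^2$ tends to $1$ in $L^1(B(4K))$. By Bochner's
formula, $\Delta w\ge2|\Hess h|^2$.

When $\Ric\ge0$, the supremum of a nonnegative subharmonic function on a ball
is at most $C(n)$ times its average on the doubled ball [LiSc]. Applied to
$(w-1)_+$, this gives $m:=\sup_{B(2K)}w\le1+o(1)$. Let $\psi$ be a smooth
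nonincreasing function of the distance from the center, equal to $1$ on $B(K)$
and to $0$ outside $B(3K/2)$. By Laplacian comparison, $\Delta\psi\ge-C$ as a
distribution. Hence
$$
2\int\psi|\Hess h|^2\le-\int\psi\,\Delta(m-w)\le C\int_{B(2K)}(m-w)\to0 .
$$
\ProofEnd

\begin{lemma}\label{Invariant}
If $x$ is bounded, then
$\int_{B(K)}|\langle\nabla P_x,\nabla b\rangle|\to0$ for each $K$.
\end{lemma}

\Proof We may assume $x\in B(K)$. Take $h$ from Lemma~\ref{Harm} on $B(2K)$,
and let $G=|\nabla h-\nabla b|$. For almost every $y\in B(K)$ there is a
unique minimal geodesic $c_y:[0,1]\to B(2K)$ from $x$ to $y$, and
$$
\tfrac12\langle\nabla P_x,\nabla b\rangle(y)
=\int_0^1\Big(\langle\nabla b(y),c_y'(1)\rangle-(b\circ c_y)'(t)\Big)\,dt .
$$
The integrand has absolute value at most $4K$. Fix $\tau\in(0,1)$. Comparing
$b$ with $h$, we see that for $t\ge\tau$ it is also bounded by
$$
2K\,G(y)+2K\,G(c_y(t))+4K^2\int_\tau^1|\Hess h|(c_y(s))\,ds .
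$$
By Bishop's comparison theorem, the map $y\mapsto c_y(t)$, which is injective
off the cut locus of $x$, has Jacobian at least $t^n$. So the bound holds for
almost every $(y,t)$, and
$\int_{B(K)}g(c_y(t))\,dy\le\tau^{-n}\int_{B(2K)}g$ for $g\ge0$ and
$t\ge\tau$. Integrating in $y$, we find that the upper limit of the integral
in the statement is at most $C(n,K)\,\tau$. Let $\tau\to0$.
\ProofEnd

\begin{proposition}\label{Pyth}
Let $x,y,y'$ be bounded points and let $t$ be a bounded sequence of reals.
\begin{enumerate}
\item[(a)] If $P(y,y')\to0$, then $P(x,y)-P(x,y')\to0$.
\item[(b)] There are bounded points $z$ with $b(z)=t$ and $P(y,z)\to0$.
\end{enumerate}
\end{proposition}

\Proof We claim that for bounded $x_1,x_2$ there are bounded points $w$ with
\begin{equation}\label{Claim}
b(w)-t\to0,\qquad P(x_j,w)-P(x_j,y)\to0\quad(j=1,2).
\end{equation}
Fix $\eta\in(0,1)$ and let
$$
\psi=\Big(\eta-\sum_{j=1}^2\big|P_{x_j}-P_{x_j}(y)\big|\Big)_+ .
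$$
Let $\theta$ be the compactly supported function whose derivative is the
indicator of $[b(y)-\eta,b(y)+\eta]$ minus that of $[t-\eta,t+\eta]$. Where
$b$ is bounded and $\psi>0$, the distance from $x_1$ is bounded. So we may
apply (\ref{Parts}) to $\theta(b)\psi$ inside a fixed ball, obtaining
$$
\int_{|b-b(y)|\le\eta}\psi\;-\int_{|b-t|\le\eta}\psi
=-\int\theta(b)\langle\nabla\psi,\nabla b\rangle-\int\theta(b)\psi\,d\mu .
$$
The right side tends to $0$ by Lemma~\ref{Invariant} and (\ref{Small}). The
$P_{x_j}$ are uniformly Lipschitz near $y$, so $\psi\ge\eta/2$ on a ball of
fixed radius about $y$, and the first integral stays away from $0$. Thus for
large $i$ there is a point $w$ with $|b(w)-t|\le\eta$ and $\psi(w)>0$. Letting
$\eta\to0$ slowly proves the claim.

For (a), use (\ref{Claim}) with $x_1=x$, $x_2=y'$ and $t=b(y')$. Then
$P(y',w)\to0$ and $b(w)-b(y')\to0$, so $d(w,y')\to0$. Hence
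$P(x,y')=P(x,w)+o(1)=P(x,y)+o(1)$.

For (b), use (\ref{Claim}) with $x_1=x_2=y$ and with $t-1$ in place of $t$.
Then $P(y,w)\to0$, and eventually $b(w)<t$. Let $z$ be the point at level $t$
on a Busemann ray from $w$. Since $P(w,z)=0$, part (a) gives $P(y,z)\to0$.
\ProofEnd

\subsection{The Proof of the Almost Product Theorem}

Suppose that Theorem~\ref{Product} fails along a sequence $r_i\to\infty$, and
rescale as above, so that $\diam(S)=1$. Proposition~\ref{Pyth} holds for all
bounded sequences, so its conclusions are uniform on each $B(K)$.

Let $Y$ be the outermost level of $S$, and let $\pi_0:S\to Y$ move each point
along one of its Busemann rays. Then $P(x,\pi_0x)=0$, and two applications of
(a) give
\begin{equation}\label{PythS}
d(x,y)^2=d(\pi_0x,\pi_0y)^2+(b(x)-b(y))^2+o(1)\qquad\textrm{for }x,y\in S.
\end{equation}
Given $y\in Y$ and any level of $S$, part (b) provides $z$ on that level with
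$P(y,z)\to0$. By (a), $d(y,\pi_0z)^2=P(y,\pi_0z)\to0$. So $\pi_0$ maps every
level $o(1)$-densely into $Y$.

Let $D$ be the rescaled diameter of the innermost level. The last paragraph
shows that $\diam(Y)\le D+o(1)$, and so
$$
1=\diam(S)\le\diam(Y)+2\Lambda D\le(1+2\Lambda)D+o(1).
$$
Thus errors of size $o(1)$ are eventually smaller than $\vare D$.

By the Bishop-Gromov inequality the spaces $Y$, with the ambient distance, are
uniformly totally bounded. A subsequence therefore converges in the
Gromov-Hausdorff sense to a compact space $X$. Let $x,y\in Y$ have a midpoint
$m$ in $M$. By (b) there is $z\in Y$ with $P(m,z)\to0$, and by (a),
$$
d(x,z)^2=P(x,z)=P(x,m)+o(1)\le\tfrac14d(x,y)^2+o(1).
$$
The same holds for $d(y,z)$. So $X$ has midpoints and is a length space.
Composing $\pi_0$ with the approximations $Y\to X$ and undoing the rescaling,
we obtain the conclusion of the theorem for large $i$ in the subsequence. This
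is a contradiction.
\ProofEnd

\section{Localized Distances and Warped Products}

We now pass to the setting of [So2, Theorem 33]. Fix $a\in[0,1/2)$, which is
$1/2-v$ in the notation used there, and let $k=(n-1)a$ and $f(s)=s^a$. In
addition to $\Ric\ge0$, assume that
\begin{equation}\label{Decay}
\Ric\ge\frac{(n-1)a(1-a)}{b^2}\ \textrm{ on }b^{-1}([r_0,\infty)),
\qquad\limsup_{r\to\infty}\frac{\Vol(B_p(r))}{r^{k+1}}<\infty .
\end{equation}
When $a=0$ this is linear volume growth: we take $r_0=-\infty$, $f=1$, and
read $a/b$ as $0$. When $a>0$ we necessarily have $r_0>0$.

As in [So2], we take from [So1, Theorem 19 and Corollary 23] the facts needed
to state the theorem. The levels of $b$ are compact, and
$V(r)=\Vol_{n-1}(b^{-1}(r))/r^k$ is nondecreasing for $r\ge r_0$, with limit
$V_\infty\in(0,\infty)$.

Given $L>\vare>0$ and $r$, let $I$ be the interval from $r+\vare$ to $r+L$,
open or closed, and let $J=(r+\vare/2,\,r+L+\vare/2)$. The {\em localized
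distance} $d_J$ is the infimum of lengths of curves in $b^{-1}(J)$. It may be
infinite. For a metric space $X$, the localized distance between $(x,s)$ and
$(y,t)$ in $X\times_fI$ is the distance from $(0,s)$ to $(d_X(x,y),t)$ in the
strip ${\mathbb R}\times J$ with metric $f(s)^2du^2+ds^2$. For a length space
this is the usual distance in $X\times_fJ$. An {\em $\eta$-Gromov-Hausdorff
map} changes distances by less than $\eta$ and has $\eta$-dense image. We call
the slab $b^{-1}(I)$ {\em thin} if $\vare D_r>4L$.

\begin{theorem}\label{Warp}
Given $L>\vare>0$, there is $V_{\vare,L}<V_\infty$ with the following
property. If $r\ge r_0$ and $V(r)\ge V_{\vare,L}$, then there are a metric
space $X$ and an $\vare D_r$-Gromov-Hausdorff map
$$
(\pi,b):b^{-1}(I)\longrightarrow X\times_fI
$$
for the localized distances. If the slab is not thin, then $X$ is a compact
length space, and each level is mapped $\vare D_r$-densely into the
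corresponding slice. If it is thin, then $X$ is a rescaled subset of the
outermost level $b^{-1}(r+L)$.
\end{theorem}

\begin{remark}\label{ThinRemark}{\em
The statements in [So2] call $X$ a length space, and compare it with the inner
levels, for thin slabs as well. The proof given there for thin slabs
[So2, Lemma 38 and Section 2.4] takes $X$ to be the outermost level, as we do.
We do not see that it yields these two further properties for the localized
distance, and we do not claim them. When $a=0$, Theorem~\ref{Product} provides
both for the ambient distance, whether or not the slab is thin.}
\end{remark}

The hypothesis on $V(r)$ forces $r$ to be large unless $V$ attains its limit.
For that case we need a form of the rigidity theorem [So2, Theorem 9]. The
Bochner argument ending its proof is that of [So2, Lemma 21].

\begin{lemma}\label{Rigid}
If $r_*\ge r_0$ and $V$ is constant on $(r_*,\infty)$, then
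$b^{-1}((r_*,\infty))$ is a warped product $N\times_f(r_*,\infty)$ over a
compact manifold $N$, with $b$ as its second coordinate.
\end{lemma}

\Proof We first check that $\nu=\Delta b-k/b$ is a nonnegative measure on this
region. For $a=0$ this says that $b$ is subharmonic. For $a>0$, the function
$T-d(\cdot,\gamma_x(T))$ is smooth near $x$ and touches $b$ from below there.
The function $j(t)=t^a-T^{2a-1}t^{1-a}$ is positive on $(0,T)$, vanishes at
$T$, and solves $j''+a(1-a)j/t^2=0$. By (\ref{Decay}) and Laplacian comparison
along $\gamma_x$, the barrier has Laplacian at least
$(n-1)j'(b(x))/j(b(x))$ at $x$. This tends to $k/b(x)$ as $T\to\infty$. So
$\Delta b\ge k/b$ in the barrier sense, and hence as distributions.

For $\theta\in C_c^\infty((r_*,\infty))$, the coarea formula gives
$$
\int\theta(b)\,b^{-k}\,d\nu=-\int\theta'(t)V(t)\,dt=0 .
$$
Thus $\Delta b=k/b$, and $b$ is smooth by elliptic regularity. Bochner's
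formula and (\ref{Decay}) now give
$$
|\Hess b|^2=\frac{k}{b^2}-\Ric(\nabla b,\nabla b)
\le\frac{(n-1)a^2}{b^2}=\frac{(\Delta b)^2}{n-1}.
$$
Since $\Hess b(\nabla b,\cdot)=0$, equality holds in the Cauchy-Schwarz
inequality, and $\Hess b=(a/b)(g-db^2)$. Slabs are compact, so we may
integrate along the flow of $\nabla b$ to obtain $g=db^2+f(b)^2g_N$.
\ProofEnd

\noindent{\bf Proof of Theorem~\ref{Warp}:}
Suppose first that the slab is thin. Let $\pi$ move points along Busemann rays
to the level $r+L$, and give the image $X$ the metric $d_J/f(r+\vare/2)$. Then
$d_J(x,y)$ is within $2L$ of $d_J(\pi x,\pi y)$. So is the warped distance
between $(\pi x,b(x))$ and $(\pi y,b(y))$, because $f$ is nondecreasing and
$J$ has length $L$. The image of $(\pi,b)$ is $L$-dense. As $4L<\vare D_r$,
this case is done, and we may assume $D_r\le4L/\vare$.

Suppose next that $V$ attains $V_\infty$, and let $r_*$ be the infimum of the
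$r\ge r_0$ at which it does. Choose a positive $V_{\vare,L}<V_\infty$, larger
than $V(r_*-\vare/2)$ if $r_*-\vare/2>r_0$, and larger than $V(r_0)$ if
$r_*>r_0$ and $r_0$ is finite. Then the hypothesis gives
$J\subset(r_*,\infty)$, and Lemma~\ref{Rigid} provides an isometry with $X=N$.
Here $D_r>0$ because $V(r)>0$.

Otherwise $V<V_\infty$ everywhere, and the choice of $V_{\vare,L}$ lets us
assume that $r$ is as large as we wish. If $a>0$, then (\ref{Lower}) with
$t=1$ shows that $D_r\to\infty$, so the slab is thin. Let $a=0$, and apply
Theorem~\ref{Product} with $\Lambda=2L/c_0$ and a small $\eta\le\vare$ in
place of $\vare$. The slab $S$ contains $b^{-1}(\bar J)$. It remains only to
show that $d_J=d$ on $b^{-1}(I)$.

Write $\hat d$ for the product distance between images under $(\pi,b)$. If a
minimal geodesic between $x,y\in b^{-1}(I)$ leaves $b^{-1}(J)$, then it
contains a point $z$ with $b(z)\in\partial J$. For this point,
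$$
|b(x)-b(z)|+|b(z)-b(y)|\ge|b(x)-b(y)|+\vare .
$$
By Minkowski's inequality and Theorem~\ref{Product},
$$
\sqrt{\hat d(x,y)^2+\vare^2}\le\hat d(x,z)+\hat d(z,y)
\le\hat d(x,y)+3\eta D_r .
$$
Both $D_r$ and $\hat d(x,y)$ are bounded in terms of $L$ and $\vare$, so this
is impossible once $\eta$ is small. Hence minimal geodesics stay in
$b^{-1}(J)$, and $d_J=d$ on $b^{-1}(I)$.
\ProofEnd

\end{document}
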